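\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{Sharp conditions for arbitrarily fast growth of the cut-off resolvent in obstacle scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sound-soft scattering by compact obstacles in $\R^n$, $n\ge2$, with connected complement. Call a sequence of wavenumbers $0<k_1<k_2<\ldots$ admissible if, by a suitable choice of obstacle, the norm of the cut-off resolvent at $k_j$ can be made to exceed any prescribed $a_j$, for all $j$ at once. Chandler-Wilde and Sadeghi proved that $\sum k_j^{-n}<\infty$ is sufficient. We replace this by a weaker density condition, and show that the new condition is sharp. It covers, for example, $k_j=(j\log j)^{1/n}$, and the obstacle can be taken smooth except at one point. We also determine exactly what the growth rate of $(k_j)$ decides: some sequence asymptotic to $(k_j)$ is admissible if and only if $jk_j^{-n}\to0$, and every such sequence is admissible if and only if $\sum k_j^{-n}<\infty$. The main tool for the negative results is an inequality that limits the clustering of the Dirichlet eigenvalues of an arbitrary bounded open set.
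\end{abstract}

\noindent\textbf{Key words.} Helmholtz equation, scattering, trapping, resolvent, Weyl law

\noindent\textbf{AMS subject classifications.} 35J05, 35P15, 35P25, 47A10

\section{Introduction}\label{sec:intro}

By an \emph{obstacle} we mean a non-empty compact set $\Gamma\subset\R^n$, $n\ge2$, whose complement $\Omega:=\R^n\setminus\Gamma$ is connected. No regularity is assumed. For $k>0$ and $f\in L^2(\Omega)$ with bounded support, there is exactly one function $u$, locally in $H^1_0(\Omega)$, that satisfies
\begin{equation}\label{eq:helm}
\Delta u+k^2u=-f\quad\text{in }\Omega,\qquad \partial_ru-\ri ku=o\big(r^{-(n-1)/2}\big)\quad\text{as }r=|x|\to\infty
\end{equation}
(see \cite{CWS} and its references). We write $u=R(k)f$. Put $B_R:=\{x:|x|<R\}$, $\Omega_R:=\Omega\cap B_R$ and $R_\Gamma:=\max_{x\in\Gamma}|x|$. For $R>R_\Gamma$ the norm of the cut-off resolvent is
\[
C_{k,R}:=\|\chi_RR(k)\chi_R\|_{L^2(\Omega)\to L^2(\Omega)},
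\]
where $\chi_R$ is the characteristic function of $\Omega_R$.

\subsection{The question we address}

A \emph{wavenumber sequence} is a positive, strictly increasing, unbounded sequence $\bk=(k_j)_{j\in\N}$.

\begin{definition}
A wavenumber sequence $\bk$ is \emph{admissible} if, for every positive sequence $(a_j)$, there is an obstacle such that $C_{k_j,R}\ge a_j$ for all $j\in\N$ and all $R>R_\Gamma$.
\end{definition}

We ask which sequences are admissible and, in particular, how slowly an admissible sequence can grow.

\subsection{Discussion of previous work}

If $\Gamma$ is star-shaped then $C_{k,R}=O(k^{-1})$ as $k\to\infty$ \cite{CWM,CWS}. If $\Gamma$ is smooth then $C_{k,R}$ grows at most exponentially \cite{Burq}, and an elliptical cavity attains this rate through a sequence \cite{Bet}. Even under strong trapping, the growth for a Lipschitz obstacle is polynomial outside a set of wavenumbers of small measure \cite{LSW}. For general obstacles the growth through a sequence is unrestricted, by the following result of Chandler-Wilde and Sadeghi.

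\begin{theorem}[{\cite[Theorem 1.4]{CWS}}]\label{thm:cws}
A wavenumber sequence is admissible if
\begin{equation}\label{eq:sum}
\sum_{j}k_j^{-n}<\infty .
\end{equation}
\end{theorem}

Their obstacle contains one almost closed cube for each $j$, with lowest Dirichlet eigenvalue $k_j^2$. Condition \eqref{eq:sum} says that these cubes have finite total volume, so that they can be packed into a bounded set \cite{MM}. Chaumont-Frelet \cite{CF} used a related packing to build rough coefficients for which the scattering problem is ill-posed at frequencies growing like $j^{1/3+\varepsilon}$, with $n=3$. Theorem \ref{thm:cws} has been carried over to integral equations in \cite{CWS2}, again under \eqref{eq:sum}.

It is observed in \cite[Remark 1.7]{CWS} that \eqref{eq:sum} is necessary for the construction there, while the Weyl law imposes on that construction only a constraint of the form $k_j\ge cj^{1/n}$. This suggests that \eqref{eq:sum} might be replaced by a Weyl-type bound. We shall see that this is false in general, but that \eqref{eq:sum} can be weakened considerably for sequences that do not cluster.

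\subsection{Our main results}\label{sec:main}

For $E\subset\R$ let $N_\bk(E):=\#\{j:k_j\in E\}$. A \emph{scale} is a sequence $(K_i)_{i\in\N}$ with $K_1\ge2$ such that, for some $\gamma\in\N$,
\[
2\le L_i:=K_{i+1}/K_i\le K_i^{\gamma},\qquad i\in\N .
\]
Given a scale, we measure the density of $\bk$ in the block $[K_i,K_{i+1})$ by
\begin{equation}\label{eq:D}
D_i(\bk):=\sup_{K_i\le k<K_{i+1}}\frac{L_i}{k^n}\,N_\bk\big([k,k+k/L_i)\big).
\end{equation}
This compares the number of terms in a window of relative length $1/L_i$ with the number that the Weyl law predicts for a domain of unit volume.

\begin{theorem}\label{thm:density}
Let $(K_i)$ be a scale.
\begin{itemize}
\item[(a)] If $\sum_iD_i(\bk)<\infty$, then $\bk$ is admissible. The obstacle can be taken to consist of one point and a sequence of disjoint closed balls accumulating only at that point.
\item[(b)] If $\epsilon_i\ge0$ and $\sum_i\epsilon_i=\infty$, then there is a wavenumber sequence that is not admissible and has $D_i(\bk)\le\epsilon_i$ for all $i$.
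\end{itemize}
\end{theorem}

For the scale $K_i=2^i$ we have, with constants depending only on $n$,
\[
c\,2^{-in}N_\bk\big([2^i,2^{i+1})\big)\le D_i(\bk)\le C\,2^{-in}N_\bk\big([2^i,2^{i+2})\big).
\]
The hypothesis of (a) is then equivalent to \eqref{eq:sum}, and we recover Theorem \ref{thm:cws} with an obstacle that is smooth except at one point. (In \cite[Theorem 1.10 and \S1.4]{CWS} a single singular point is achieved under a condition stronger than \eqref{eq:sum}.) Sparser scales give new admissible sequences. The gain comes from using the same cavities throughout a block, so that only the largest density in each block is paid for.

Our second theorem settles what can be deduced from the growth rate alone. We write $\bk'\sim\bk$ if $k_j'/k_j\to1$.

\begin{theorem}\label{thm:growth}
Let $\bk$ be any wavenumber sequence.
\begin{itemize}
\item[(a)] Some wavenumber sequence $\bk'\sim\bk$ is admissible if and only if $jk_j^{-n}\to0$.
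\item[(b)] Every wavenumber sequence $\bk'\sim\bk$ is admissible if and only if $\sum_jk_j^{-n}<\infty$.
\end{itemize}
\end{theorem}

Thus $cj^{1/n}$ is never admissible, while every faster rate of growth, in the sense that $k_j/j^{1/n}\to\infty$, is the rate of some admissible sequence. When this holds but \eqref{eq:sum} fails, admissible and inadmissible sequences share the same asymptotics.

For regularly spaced sequences there is a finer statement. For $0<\theta<1$, a \emph{$\theta$-perturbation} of $\bk$ is a wavenumber sequence $\bk'$ with $k_j'=k_j+O(k_j^\theta)$.

\begin{theorem}\label{thm:convex}
Let $0<\theta<1$, and let $\bk$ be a wavenumber sequence such that $k_{j+1}^n-k_j^n$ is non-decreasing for large $j$.
\begin{itemize}
\item[(a)] Some $\theta$-perturbation of $\bk$ is admissible if and only if $jk_j^{-n}\to0$.
\item[(b)] Every $\theta$-perturbation of $\bk$ is admissible if and only if
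\begin{equation}\label{eq:logsum}
\sum_{j:\,k_j\ge2}\frac{1}{k_j^n\log k_j}<\infty .
\end{equation}
In particular, $\bk$ itself is admissible if \eqref{eq:logsum} holds.
\end{itemize}
\end{theorem}

\begin{example}
If $k_j^n=j\log^\alpha j$ for large $j$, then $\bk$ is admissible for every $\alpha>0$, whereas \eqref{eq:sum} requires $\alpha>1$. If $k_j^n=j(\log\log j)^\alpha$ for large $j$, then \eqref{eq:sum} fails for every $\alpha$, but $\bk$ is admissible when $\alpha>1$. When $0<\alpha\le1$ this second sequence has, for each $\theta$, both admissible and inadmissible $\theta$-perturbations.
\end{example}

The main tool for the negative results is the following inequality. For a bounded open set $U\subset\R^n$ let $(\phi_l)$ be a real orthonormal basis of Dirichlet eigenfunctions, with $-\Delta\phi_l=\kappa_l^2\phi_l$. We call the numbers $\kappa_l>0$ the \emph{frequencies} of $U$, and put $N_U(E):=\#\{l:\kappa_l\in E\}$. By Parseval's identity the measure
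\[
\mu_U:=\sum_l\Big(\int_U\phi_l\Big)^2\delta_{\kappa_l}
\]
has total mass $|U|$, the Lebesgue measure of $U$.

\begin{theorem}\label{thm:cluster}
Let $K>0$, $h\ge0$ and $J\in\N$. If $E\subset[0,K]$ is a union of at most $J$ intervals, each of length at most $h$, then
\[
N_U(E)\le CK^n\int_0^\infty\min\Big\{1,\frac{J(s+h)}{K}\Big\}^{1/3}\min\Big\{1,\frac Ks\Big\}\,\rd\mu_U(s),
\]
where $C$ depends only on $n$.
\end{theorem}

For example, take $J=1$ and $h=0$, and suppose that $K_{i+1}\ge2K_i$. Summing over $i$ gives $\sum_iK_i^{-n}N_U(\{K_i\})\le C|U|$. The Weyl bound controls only the individual terms of this sum.

Several of our tools come from earlier work. The use of disjoint, almost closed cavities is the idea of \cite{CWS}. The replacement of a potential by small holes is classical \cite{CM,DMM}. Prescribing finitely many eigenvalues by a fixed-point argument goes back to Colin de Verdi\`ere \cite{CdV}, and Chen, Long and Zhang \cite{CLZ} combine this with the approximation of potentials by domains to prescribe Dirichlet multiplicities. What we need in addition is control of the volume. For this we make quantitative the linear independence of the squared eigenfunctions of a box, a property used in \cite{PS}. The proof of Theorem \ref{thm:cluster} combines the Bessel-inequality argument of Li and Yau \cite{LY} with a landscape-function inequality of the kind in \cite{ADFJM,DFM}. The passage from a large resolvent to quasimodes is in the spirit of \cite{Stef}.

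\subsection{Further questions}

\paragraph{Question 1} We do not obtain a criterion for the admissibility of each individual sequence. In particular, is $\bk$ admissible whenever $k_{j+1}^n-k_j^n$ increases to infinity? The case $k_j^n=j\log\log j$ is open. By Theorem \ref{thm:convex}, any construction that answers this positively must fail for some $\theta$-perturbation of $\bk$, for every $\theta>0$.

\paragraph{Question 2} We prove inadmissibility through a compactness argument, which gives no explicit sequence $(a_j)$ that cannot be attained. Which $\bk$ are possible for a given rate of growth, say $a_j=\exp(k_j^2)$?

\subsection{Outline of the paper}

In \S\ref{sec:prelim} we reduce the construction of obstacles to an inverse eigenvalue problem for potentials in boxes, and solve that problem locally. In \S\ref{sec:proofs} we prove, in order, Theorem \ref{thm:density}(a), Theorem \ref{thm:cluster}, Theorem \ref{thm:density}(b), and Theorems \ref{thm:growth} and \ref{thm:convex}.

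\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and notation}

Functions in $H^1_0(U)$ are extended by zero to $\R^n$, and $\|\cdot\|$ is the $L^2$ norm. The letter $C$ denotes a positive constant that depends only on $n$, unless we say otherwise.

Let $U$ be bounded and open, with Dirichlet Laplacian $-\Delta_U$. Its heat kernel is dominated by that of $\R^n$ \cite{Davies}. Evaluating both on the diagonal at time $K^{-2}$ gives
\begin{equation}\label{eq:heat}
\sum_{\kappa_l\le K}\phi_l(x)^2\le CK^n,\qquad x\in U,\quad K>0 .
\end{equation}
So each $\phi_l$ is bounded, and
\begin{equation}\label{eq:weyl}
N_U([0,K])\le C|U|K^n .
\end{equation}

We fix once and for all the box
\[
Q:=\prod_{r=1}^n\big(0,\pi\alpha_r^{-1/2}\big),\qquad \alpha_r:=2^{(r-1)/n}.
\]
Its Dirichlet eigenvalues are $\lambda_m:=\sum_r\alpha_rm_r^2$, for $m\in\N^n$. They are distinct, because $x^n-2$ is irreducible and so the $\alpha_r$ are linearly independent over the rationals. Put $\omega_m:=(1+\lambda_m)^{1/2}$. Counting lattice points in an ellipsoid gives, for some $c_Q>0$,
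\begin{equation}\label{eq:lattice}
\#\{m:\omega_m<t\}=c_Qt^n+O(t^{n-1}),\qquad t\to\infty .
\end{equation}

\subsection{Cavities and their realisation by balls}

A \emph{cavity} of \emph{size} $\ell>0$ is a pair $(\ell Q,V)$, where $V$ is a bounded, positive, measurable function on $\ell Q$. Its frequencies are the square roots of the Dirichlet eigenvalues of $-\Delta+V$ on $\ell Q$. If $\omega$ is a frequency of $(Q,V)$, then $\omega/\ell$ is a frequency of $(\ell Q,\ell^{-2}V(\cdot/\ell))$. In particular $(\ell Q,\ell^{-2})$ has the frequencies $\omega_m/\ell$, so every positive number is a frequency of some cavity.

We use the following special case of the approximation theorem of Dal Maso and Malusa.

\begin{lemma}[\cite{DMM}]\label{lem:dmm}
Let $P\subset\R^n$ be an open cube and let $W$ be bounded, positive and measurable on $P$. There are sets $S_1,S_2,\ldots\subset P$, each a finite union of disjoint closed balls, with the following property. For every $f\in L^2(P)$, the weak solutions $w_p\in H^1_0(P\setminus S_p)$ of $-\Delta w_p=f$ converge in $L^2(P)$ to the weak solution $w\in H^1_0(P)$ of $(-\Delta+W)w=f$.
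\end{lemma}

\begin{lemma}\label{lem:seal}
Let $\Lambda$ be a finite set of frequencies of a cavity $(\ell Q,V)$, let $P$ be an open cube of side $4\ell$, and let $\varepsilon>0$. There is a finite union $S\subset P$ of disjoint closed balls such that, for each $k\in\Lambda$, some non-zero $v\in H^1_0(P\setminus S)$ with compact support in $P$ satisfies
\[
\|(\Delta+k^2)v\|_{L^2(P\setminus S)}\le\varepsilon\|v\| .
\]
\end{lemma}

\begin{proof}
Move the cavity to a box $Q'$ with $\overline{Q'}\subset P$. For $k\in\Lambda$ let $\phi\in H^1_0(Q')$ be a corresponding real, normalised eigenfunction. For $t>0$ let $W_t$ equal $V$ on $Q'$ and $t$ on $P\setminus Q'$, and let $w_t\in H^1_0(P)$ solve $(-\Delta+W_t)w_t=k^2\phi$.

As $t\to\infty$, the $w_t$ stay bounded in $H^1_0(P)$ and tend to zero in $L^2(P\setminus Q')$. Every weak limit point therefore lies in $H^1_0(Q')$ and solves $(-\Delta+V)w=k^2\phi$ in $Q'$, so it equals $\phi$. Hence $w_t\to\phi$ in $L^2(P)$. Given $\eta>0$, take $t$ large and apply Lemma \ref{lem:dmm}. This gives a set $S$ such that, for all $k\in\Lambda$, the solution $w\in H^1_0(P\setminus S)$ of $-\Delta w=k^2\phi$ satisfies $\|w-\phi\|\le\eta$.

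Fix real functions $\chi\in C_0^\infty(P)$, equal to $1$ near $\overline{Q'}$, and $\zeta\in C_0^\infty(P\setminus\overline{Q'})$, equal to $1$ on $\supp\nabla\chi$. Testing the equation for $w$ with $\zeta^2w$ gives $\|\zeta\nabla w\|\le2\|w\nabla\zeta\|=O(\eta)$, since $\phi$ vanishes outside $Q'$. Put $v:=\chi w$. Then $\|v\|\ge1-\eta$, and in $P\setminus S$
\[
(\Delta+k^2)v=k^2\chi(w-\phi)+2\nabla\chi\cdot\nabla w+w\Delta\chi .
\]
The right-hand side has norm $O(\eta)$, with a constant independent of $S$. Now take $\eta$ small.
\end{proof}

\begin{proposition}\label{prop:real}
Suppose that the set of terms of $\bk$ is a union of finite sets $\Lambda_1,\Lambda_2,\ldots$, that $\Lambda_p$ consists of frequencies of a cavity of size $\ell_p$, and that $\sum_p\ell_p^n<\infty$. Then $\bk$ is admissible, with obstacles of the form described in Theorem \ref{thm:density}(a).
\end{proposition}

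\begin{proof}
We first place open cubes $P_p$ of side $4\ell_p$. Split them into consecutive finite groups, numbered $0,1,2,\ldots$, so that group $r\ge1$ has total volume at most $2^{-rn}$. Finitely many cubes of total volume at most $b^n$ can be packed disjointly into a cube of side $3b$; see \cite{MM} or \cite[Theorem 3.1]{CWS}. Pack each group into such a container. The sides of the containers are summable, so we can line the containers up along a segment ending at the origin. The cubes $P_p$ are then disjoint, their union is bounded, their closures avoid the origin, and they accumulate only there.

Given $(a_j)$, let $S_p\subset P_p$ be the set provided by Lemma \ref{lem:seal} for $\Lambda_p$, with $\varepsilon\le1/a_j$ for all $k_j\in\Lambda_p$. Let $\Gamma$ be the union of $\{0\}$, the sets $S_p$, and one further closed ball, placed so far away that every $P_p$ lies in $B_{R_\Gamma}$. This set is compact. A path in $\R^n\setminus\{0\}$ meets only finitely many of the balls and can be diverted around each of them, so $\Omega$ is connected.

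If $k_j\in\Lambda_p$, the function $v$ of Lemma \ref{lem:seal} solves \eqref{eq:helm} with $k=k_j$ and $f:=-(\Delta+k_j^2)v\in L^2(\Omega)$. Both $v$ and $f$ are supported in $P_p$. So $C_{k_j,R}\ge\|v\|/\|f\|\ge a_j$ for all $R>R_\Gamma$.
\end{proof}

\subsection{Moving the frequencies of a box}

The next lemma says that the frequencies $\omega_m\le M$ can be moved independently of each other. It is important that the permitted displacement is only polynomially small in $M$.

\begin{lemma}\label{lem:tune}
Let $M\ge1$, $\mathcal M:=\{m:\omega_m\le M\}$ and $\tau(M):=2^{-3n-4}M^{-4n}$. If $\widetilde\omega_m>0$ and $|\log(\widetilde\omega_m/\omega_m)|\le\tau(M)$ for all $m\in\mathcal M$, then there is a cavity $(Q,V)$ that has every $\widetilde\omega_m$ as a frequency.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:gap}
|\lambda_m-\lambda_{m'}|\ge\sigma:=(2M^2)^{1-n},\qquad m\in\mathcal M,\quad m'\in\N^n\setminus\{m\}.
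\end{equation}
We may assume that $|\lambda_m-\lambda_{m'}|\le1$, so that $\lambda_m+\lambda_{m'}\le2M^2$. The difference $\lambda_m-\lambda_{m'}$ is a non-zero element of $\mathbb Z[2^{1/n}]$. The product of its $n$ conjugates is therefore a non-zero integer. Each conjugate has modulus at most $\lambda_m+\lambda_{m'}$, and \eqref{eq:gap} follows.

The normalised eigenfunction $\varphi_m$ of $Q$ is a multiple of $\prod_r\sin(\sqrt{\alpha_r}\,m_rx_r)$. Put
\[
\psi_m(x):=\prod_{r=1}^n\big(-2\cos(2\sqrt{\alpha_r}\,m_rx_r)\big).
\]
Since $\frac1\pi\int_0^\pi(-2\cos2pt)(1-\cos2qt)\,\rd t=\delta_{pq}$ for $p,q\in\N$, we have $\int_Q\psi_m\varphi_{m'}^2=\delta_{mm'}$.

Let $\rho:=4^{-n-1}M^{-2n}\sigma=8M^2\tau(M)$. For $c\in[-\rho,\rho]^{\mathcal M}$ put $W_c:=\sum_{m\in\mathcal M}c_m\psi_m$. As $\#\mathcal M\le M^n$,
\[
\|W_c\|_\infty\le b:=(2M)^n\rho\le\sigma/4 .
\]
Let $\nu_m(c)$ be the eigenvalue of $-\Delta_Q+W_c$ that has the same position in the ordered spectrum as $\lambda_m$. By the min-max principle it is continuous in $c$, and $|\nu_m(c)-\lambda_m|\le b$.

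Fix $m\in\mathcal M$, and let $\Pi$ be the orthogonal projection onto $\varphi_m^\perp$. By \eqref{eq:gap}, the operator $\Pi(-\Delta_Q+W_c-\nu_m(c))\Pi$ on $\varphi_m^\perp$ has an inverse of norm at most $(\sigma-2b)^{-1}\le2/\sigma$. An eigenfunction for $\nu_m(c)$ is therefore not orthogonal to $\varphi_m$, and we can take it in the form $\varphi_m+y$ with $y\perp\varphi_m$. Applying $\Pi$ to the eigenvalue equation gives $\|y\|\le2b/\sigma$. Pairing the equation with $\varphi_m$ then gives
\[
|\nu_m(c)-\lambda_m-c_m|=\Big|\int_QW_c\,y\,\varphi_m\Big|\le\frac{2b^2}{\sigma}=\frac\rho2 .
\]

Put $d_m:=\widetilde\omega_m^2-\omega_m^2$, so that $|d_m|\le4M^2\tau(M)=\rho/2$. The continuous map
\[
c\mapsto\big(d_m-(\nu_m(c)-\lambda_m-c_m)\big)_{m\in\mathcal M}
\]
sends $[-\rho,\rho]^{\mathcal M}$ into itself. By Brouwer's theorem it has a fixed point $c$, and there $1+\nu_m(c)=\widetilde\omega_m^2$ for all $m\in\mathcal M$. Take $V:=1+W_c$, which is positive.
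\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:density}(a)}

We take many boxes of comparable size, with sizes on a fine geometric grid. Their frequencies are then spread evenly enough for each $k_j$ to be matched with a nearby one, and Lemma \ref{lem:tune} makes the match exact. In the next lemma, note that the term $CD$ in the bound for the volume does not grow with $M$.

\begin{lemma}\label{lem:match}
Let $K,M\ge1$, $L\ge\max\{2,M^{4n}\}$ and $D\ge0$. Let $\Lambda\subset[K,KM)$ be a finite set with
\[
\#\big(\Lambda\cap[k,k+k/L)\big)\le Dk^n/L,\qquad k\in\Lambda .
\]
Then there are finitely many cavities whose frequencies together include $\Lambda$ and whose sizes satisfy $\sum\ell^n\le C(D+M^{4n}K^{-n})$.
\end{lemma}

\begin{proof}
By \eqref{eq:lattice} there is $A=A(n)\ge1$ such that
\begin{equation}\label{eq:A}
\#\{m:t/\re\le\omega_m\le t\}\ge(t/A)^n,\qquad t\ge A .
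\end{equation}
Put $\tau:=\tau(AM)$ and $x_p:=K\re^{p\tau}$. The intervals $I_p:=[x_p,x_{p+1})$, with $p\ge0$ and $x_p<KM$, cover $\Lambda$. Choosing windows $[k,k+k/L)$ with $k\in\Lambda\cap I_p$ greedily from the left, we cover $\Lambda\cap I_p$ by at most $1+2\tau L$ of them. Since $1/L\le M^{-4n}\le C\tau$, it follows that
\begin{equation}\label{eq:demand}
\#(\Lambda\cap I_p)\le(1+2\tau L)D(\re x_p)^n/L\le C_1D\tau x_p^n,
\end{equation}
with $C_1=C_1(n)$.

For each integer $q$ with $0\le q\le\lceil1/\tau\rceil$ take $Y:=\lceil C_1D\tau K^n\rceil$ boxes of size $\ell_q:=AK^{-1}\re^{-q\tau}$. A \emph{slot} consists of one of these boxes and an index $m$ with $\omega_m\le AM$. Its \emph{position} is $\omega_m/\ell_q$, where $\ell_q$ is the size of the box.

Fix $p$ and let $t:=Ax_p/K\in[A,AM]$. If $t/\re\le\omega_m\le t$, then the position $\omega_m/\ell_q=x_p(\omega_m/t)\re^{q\tau}$ lies in $I_p$ for $q=\lceil\tau^{-1}\log(t/\omega_m)\rceil$, and this $q$ is in the permitted range. By \eqref{eq:A}, the number of slots with position in $I_p$ is therefore at least $Y(x_p/K)^n\ge C_1D\tau x_p^n$.

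By \eqref{eq:demand} we can assign distinct slots to the points of $\Lambda$, so that each point lies in the same $I_p$ as the position of its slot. The logarithms of the point and the position then differ by less than $\tau$. Apply Lemma \ref{lem:tune}, with $AM$ in place of $M$, to each box after rescaling, leaving the unused slots where they are. We obtain cavities whose frequencies include $\Lambda$. Finally,
\[
\sum\ell^n\le Y(\tau^{-1}+2)(A/K)^n\le C(D+\tau^{-1}K^{-n})\le C(D+M^{4n}K^{-n}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}(a)]
Fix $i$ and put $M:=L_i^{1/(4n\gamma)}$, so that $M^{4n}\le\min\{L_i,K_i\}$. The block $[K_i,K_{i+1})$ is the union of the $4n\gamma$ intervals $[K,KM)$ with $K=K_iM^r$ and $0\le r<4n\gamma$. Apply Lemma \ref{lem:match} to the terms of $\bk$ in each of these intervals, with $L=L_i$ and $D=D_i(\bk)$. The terms in the block are then frequencies of finitely many cavities with
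\[
\sum\ell^n\le C\gamma\big(D_i(\bk)+K_i^{1-n}\big).
\]
This is summable over $i$, because $K_i\ge2^i$ and $n\ge2$. Give each of the finitely many terms below $K_1$ its own cavity, and apply Proposition \ref{prop:real}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cluster}}

An eigenfunction $\phi_l$, extended by zero, need not have its Fourier transform concentrated near the sphere $|\xi|=\kappa_l$. We show that, on average over $l$, it does so after multiplication by any combination of low eigenfunctions. We then build from such combinations a multiplier that retains a fixed part of the mass of each $\phi_l$.

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
For $z\in L^2(U)$ define the seminorm
\[
[z]:=\Big(\sum_{\kappa_l\in E}\|z\phi_l\|^2\Big)^{1/2}.
\]
By \eqref{eq:heat},
\begin{equation}\label{eq:trivial}
[z]\le CK^{n/2}\|z\| .
\end{equation}

\emph{Step 1: the multiplier.} Let $w:=9K^2(-\Delta_U+9K^2)^{-1}1$. By the maximum principle $0\le w\le1$, and
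\[
\int_U\nabla w\cdot\nabla\psi=9K^2\int_U(1-w)\psi,\qquad\psi\in H^1_0(U).
\]
For $\kappa_l\in E$ take $\psi=\phi_l^2/(1+w)$, which lies in $H^1_0(U)$ because $\phi_l$ is bounded. Then
\[
\nabla w\cdot\nabla\psi=|\nabla\phi_l|^2-\Big|\nabla\phi_l-\frac{\phi_l\nabla w}{1+w}\Big|^2\le|\nabla\phi_l|^2,
\]
so that $\frac92K^2\int_U(1-w)\phi_l^2\le\kappa_l^2\le K^2$. Hence $\|(1-w)\phi_l\|^2\le2/9$, and so $\|w\phi_l\|\ge1/2$. Therefore
\begin{equation}\label{eq:Nw}
N_U(E)\le4[w]^2 .
\end{equation}

\emph{Step 2: multipliers of low frequency.} Suppose that $s>0$ and $h\le s\le K/J$, and that $z$ is a real linear combination of eigenfunctions with frequencies at most $s$. We claim that
\begin{equation}\label{eq:low}
[z]\le CK^{n/2}(Js/K)^{1/3}\|z\| .
\end{equation}
Put $y:=-\Delta_Uz$, so that $\|\nabla z\|\le s\|z\|$ and $\|y\|\le s^2\|z\|$. For $\xi\in\R^n$, test the equation for $\phi_l$ with $z\re^{-\ri\xi\cdot x}$ and the equation for $z$ with $\phi_l\re^{-\ri\xi\cdot x}$. Subtracting,
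\[
-\ri\xi\cdot\int_U(z\nabla\phi_l-\phi_l\nabla z)\,\re^{-\ri\xi\cdot x}\,\rd x=\int_U(\kappa_l^2z-y)\,\phi_l\,\re^{-\ri\xi\cdot x}\,\rd x .
\]
Now $z\phi_l\in H^1_0(U)\subset H^1(\R^n)$, and $z\nabla\phi_l=\nabla(z\phi_l)-\phi_l\nabla z$. In terms of the unitary Fourier transform on $\R^n$ we obtain
\begin{equation}\label{eq:identity}
(|\xi|^2-\kappa_l^2)\,\widehat{z\phi_l}(\xi)=-2\ri\,\xi\cdot\widehat{\phi_l\nabla z}(\xi)-\widehat{\phi_ly}(\xi).
\end{equation}

Let $\rho:=(s^2K/J)^{1/3}$. Then $h\le s\le\rho\le K$, and $J\rho/K=(s/\rho)^2=(Js/K)^{2/3}$. The set $X:=\{\xi:\dist(|\xi|,E)<\rho\}$ has measure at most $CK^{n-1}J\rho$. For each $\xi$, Bessel's inequality gives $\sum_l|\widehat{z\phi_l}(\xi)|^2\le(2\pi)^{-n}\|z\|^2$. Hence
\[
\sum_{\kappa_l\in E}\int_X|\widehat{z\phi_l}|^2\le CK^n\,\frac{J\rho}{K}\,\|z\|^2 .
\]
If $\xi\notin X$ and $\kappa_l\in E$, then $\big||\xi|^2-\kappa_l^2\big|\ge\rho\max\{|\xi|,\rho\}$. By \eqref{eq:identity}, Plancherel's theorem and \eqref{eq:heat},
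\[
\sum_{\kappa_l\in E}\int_{\R^n\setminus X}|\widehat{z\phi_l}|^2\le CK^n\big(\rho^{-2}\|\nabla z\|^2+\rho^{-4}\|y\|^2\big)\le CK^n(s/\rho)^2\|z\|^2 .
\]
Adding the last two bounds proves \eqref{eq:low}.

\emph{Step 3: summation.} We have $w=\sum_lw_l\phi_l$, where
\[
w_l=\Big(1+\frac{\kappa_l^2}{9K^2}\Big)^{-1}\int_U\phi_l,\qquad\text{so that}\qquad w_l^2\le C\min\Big\{1,\frac K{\kappa_l}\Big\}\Big(\int_U\phi_l\Big)^2 .
\]
Put $t_l:=J(\kappa_l+h)/K$. Let $z_0$ be the part of the expansion of $w$ with $t_l>1$ and, for $p\ge1$, let $z_p$ be the part with $2^{-p}<t_l\le2^{1-p}$. Only finitely many $z_p$ are non-zero. Use \eqref{eq:trivial} for $z_0$, and \eqref{eq:low} with $s=2^{1-p}K/J$ for each non-zero $z_p$ with $p\ge1$. This gives $[z_p]\le CK^{n/2}2^{-p/3}\|z_p\|$ for all $p\ge0$. By the triangle and Cauchy--Schwarz inequalities,
\[
[w]^2\le CK^n\sum_{p\ge0}2^{-p/3}\|z_p\|^2\le CK^n\sum_l\min\{1,t_l\}^{1/3}w_l^2 .
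\]
Together with \eqref{eq:Nw} and the bound on $w_l^2$, this is the assertion.
\end{proof}

\subsection{Necessary conditions and the proof of Theorem \ref{thm:density}(b)}

We now show that an admissible sequence is shadowed by the frequencies of an open set of arbitrarily small volume. The numbers $a_j$ must be chosen before the obstacle is known, and we achieve this by a diagonal argument over countably many geometric configurations.

A \emph{configuration} is a triple $(R,G,F)$ in which
\begin{itemize}
\item $R\ge2$ is an integer;
\item $G$ is a connected open set, the union of $\{|x|>R-1\}$ and finitely many open balls;
\item $F\subset G$ is a finite union of closed balls;
\end{itemize}
and all the balls have rational centres and radii.

\begin{lemma}\label{lem:small}
Given a configuration $(R,G,F)$, $k>0$ and $\varepsilon>0$, there is $a>0$ with the following property. For every obstacle with $G\subset\Omega$, and every $f\in L^2(\Omega_R)$ such that $\|f\|\le1/a$ and $u=R(k)f$ has $\|u\|_{L^2(\Omega_R)}=1$,
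\[
\|u\|_{L^2(F)}+\|\nabla u\|_{L^2(F)}\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are obstacles $\Gamma_p$, data $f_p$ with $\|f_p\|\to0$, and normalised solutions $u_p$ that violate the conclusion. Extend $u_p$ by zero to $\R^n$. Green's identity reads
\begin{equation}\label{eq:green}
\int_{B_R}\big(|\nabla u_p|^2-k^2|u_p|^2\big)-\int_{\partial B_R}\overline{u_p}\,\partial_ru_p=\int_{B_R}f_p\overline{u_p}.
\end{equation}
For a radiating solution the boundary integral has non-positive real part \cite[Lemma A.2]{CWS}. So $(u_p)$ is bounded in $H^1(B_R)$. The radiating Dirichlet problem outside $B_R$ is well-posed \cite[Chapter 9]{McL}. Hence a subsequence converges weakly in $H^1_{\mathrm{loc}}(\R^n)$ to a function $u$ that is a radiating solution outside $B_R$.

By interior regularity the subsequence is bounded in $H^2_{\mathrm{loc}}(G)$. It therefore converges strongly in $H^1_{\mathrm{loc}}(G)$, and its Cauchy data converge in $L^2(\partial B_R)$. Moreover $\Delta u+k^2u=0$ in $G$. Taking imaginary parts in \eqref{eq:green} and passing to the limit gives $\operatorname{Im}\int_{\partial B_R}\bar u\,\partial_ru=0$. By Rellich's lemma \cite[Lemmas 9.8 and 9.9]{McL}, $u$ vanishes outside $B_R$. As $u$ is analytic in the connected set $G$, it vanishes throughout $G$. This contradicts the strong convergence on $F$.
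\end{proof}

\begin{lemma}\label{lem:shadow}
Let $\bk$ be admissible and let $\eta>0$. There are a bounded open set $U$ with $|U|<\eta$ and an integer $j_0$ such that, for every bounded $E\subset[0,\infty)$,
\[
N_\bk(E)\le j_0+N_U(E^+),\qquad E^+:=\{s\ge0:\dist(s,E)\le1\}.
\]
\end{lemma}

\begin{proof}
Choose $\delta_j\in(0,1]$ so that the intervals $(k_j-\delta_j,k_j+\delta_j)$ are disjoint, and put $\varepsilon_j:=\min\{1,k_j\delta_j\}/j$. Enumerate the configurations. Choose $a_j\ge1/\varepsilon_j$ so large that the conclusion of Lemma \ref{lem:small} holds with $a=a_j$, $k=k_j$ and $\varepsilon=\varepsilon_j$ for each of the first $j$ configurations. Let $\Gamma$ be an obstacle with $C_{k_j,R}\ge2a_j$ for all $j$ and all $R>R_\Gamma$.

Fix an integer $R>R_\Gamma+1$. Choose an open set $O$ with $\Gamma\subset O\subset B_R$ such that $U:=O\setminus\Gamma$ has $|U|<\eta$. Choose $\chi\in C_0^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $\Gamma$. The set $\overline{B_R}\cap\supp(1-\chi)$ is a compact subset of the connected open set $\Omega$. So there is a configuration $(R,G,F)$ with
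\[
\overline{B_R}\cap\supp(1-\chi)\subset F\subset G\subset\Omega .
\]

For each $j$ pick $f_j\in L^2(\Omega_R)$ with $\|f_j\|\le1/a_j$ such that $u_j:=R(k_j)f_j$ has $\|u_j\|_{L^2(\Omega_R)}=1$. For all large $j$ we have $\|u_j\|_{L^2(F)}+\|\nabla u_j\|_{L^2(F)}\le\varepsilon_j$. The function $v_j:=\chi u_j$ lies in the domain of $-\Delta_U$, and
\[
\|v_j\|\ge1-\varepsilon_j,\qquad\|(\Delta_U+k_j^2)v_j\|=\|2\nabla\chi\cdot\nabla u_j+u_j\Delta\chi-\chi f_j\|\le C_\chi\varepsilon_j,
\]
where $C_\chi$ depends only on $\chi$. By the spectral theorem, for all large $j$ the set $U$ has a frequency $\kappa$ with $|\kappa^2-k_j^2|<k_j\delta_j$, and hence with $|\kappa-k_j|<\delta_j$. These frequencies are distinct for distinct $j$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $\bk$ be admissible.
\begin{itemize}
\item[(i)] $jk_j^{-n}\to0$ as $j\to\infty$.
\item[(ii)] Let $(K_i)$ be a scale, and let $E_i\subset[0,K_{i+1}]$ be a union of at most $2L_i$ intervals of length at most $1$. Then $\sum_iK_{i+1}^{-n}N_\bk(E_i)<\infty$.
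\end{itemize}
\end{proposition}

\begin{proof}
Take $U$ and $j_0$ from Lemma \ref{lem:shadow}. By \eqref{eq:weyl}, $j\le j_0+C\eta(k_j+1)^n$. So $\limsup jk_j^{-n}\le C\eta$ for every $\eta>0$, which is (i).

For (ii), apply Theorem \ref{thm:cluster} to $E_i^+$ with $K=2K_{i+1}$, $h=3$ and $J=\lfloor2L_i\rfloor$. Since $J/K\le1/K_i$,
\[
K_{i+1}^{-n}N_U(E_i^+)\le C\int_0^\infty\min\Big\{1,\frac{s+3}{K_i}\Big\}^{1/3}\min\Big\{1,\frac{K_{i+1}}{s}\Big\}\,\rd\mu_U(s).
\]
Fix $s$ and sum the integrand over $i$, recalling that $K_{i+1}\ge2K_i$. The terms with $K_i\ge s+3$ are dominated by a geometric series, and so are those with $K_{i+1}\le s$. At most four terms remain, each at most $1$. The sum is thus bounded independently of $s$, and so
\[
\sum_iK_{i+1}^{-n}N_\bk(E_i)\le j_0\sum_iK_{i+1}^{-n}+C|U|<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}(b)]
For each $i$ and each integer $q$ with $0\le q<L_i/4$, take an interval of positive length at most $1$ that starts at $\frac34K_{i+1}+qK_i$ and lies below $K_{i+1}$. Let $E_i$ be the union of these $\lceil L_i/4\rceil$ intervals. Place
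\[
Z_i:=\lfloor2^{-n-1}\epsilon_iK_{i+1}^n/L_i\rfloor
\]
distinct points in each of them, and let $\bk$ list all the points, for all $i$, in increasing order. Then
\[
K_{i+1}^{-n}N_\bk(E_i)\ge\tfrac14L_iZ_iK_{i+1}^{-n}\ge2^{-n-3}\epsilon_i-K_{i+1}^{1-n},
\]
and the right-hand side has infinite sum. So $\bk$ is a wavenumber sequence, and it is not admissible by Proposition \ref{prop:nec}(ii).

It remains to bound $D_i(\bk)$. Let $K_i\le k<K_{i+1}$. The window $[k,k+k/L_i)$ lies in $[K_i,\frac34K_{i+2})$, so it meets no $E_{i'}$ with $i'\ne i$. Its length is less than $K_i$, so it meets at most two of the intervals of $E_i$. It meets none of them unless $k>K_{i+1}/2$. Hence $D_i(\bk)\le2Z_iL_i(K_{i+1}/2)^{-n}\le\epsilon_i$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:growth} and \ref{thm:convex}}

The existence statements in part (a) of both theorems come from the following lemma.

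\begin{lemma}\label{lem:move}
Let $0<t_1<t_2<\ldots$ and $T_q:=[t_q,t_{q+1})$. Suppose that $t_{q+1}-t_q\to\infty$ and $N_\bk(T_q)=o(t_{q+1}^n-t_q^n)$. Then there is an admissible $\bk'$ such that $k_j'$ and $k_j$ lie in the same interval $T_q$ for all large $j$.
\end{lemma}

\begin{proof}
For $p\in\N$, the cavity $(2^{-p}Q,4^p)$ has the distinct frequencies $2^p\omega_m$. Since $t_{q+1}^n-t_q^n\ge(t_{q+1}-t_q)t_{q+1}^{n-1}$, it follows from \eqref{eq:lattice} that the number of these in $T_q$ is
\[
\big(c_Q2^{-pn}+o(1)\big)(t_{q+1}^n-t_q^n),\qquad q\to\infty .
\]
So there are $q_1<q_2<\ldots$ such that this number is at least $N_\bk(T_q)$ whenever $q\ge q_p$. For $q_p\le q<q_{p+1}$, replace the terms of $\bk$ in $T_q$, in increasing order, by the same number of frequencies of the $p$th cavity in $T_q$. Keep the finitely many terms below $t_{q_1}$, and give each its own cavity. The resulting sequence is admissible by Proposition \ref{prop:real}.
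\end{proof}

To \emph{compress} $\bk$ in a bounded half-open interval $I$ will mean to move the terms lying in $I$ into a subinterval of $I$ of length at most $1$, keeping them distinct and in the same order.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
(a) Necessity follows from Proposition \ref{prop:nec}(i). Conversely, if $jk_j^{-n}\to0$, then $\beta(t):=\sup_{k\ge t}k^{-n}N_\bk([0,k])$ tends to $0$ as $t\to\infty$. Define
\[
t_1:=1,\qquad t_{q+1}:=t_q\big(1+\beta(t_q)^{1/2}+t_q^{-1/2}\big).
\]
Then $t_{q+1}-t_q\to\infty$ and $t_{q+1}/t_q\to1$. Also $N_\bk(T_q)\le\beta(t_q)t_{q+1}^n$, while $t_{q+1}^n-t_q^n\ge\beta(t_q)^{1/2}t_q^n$. So Lemma \ref{lem:move} applies, and gives an admissible $\bk'\sim\bk$.

(b) If \eqref{eq:sum} holds for $\bk$, then it holds for every $\bk'\sim\bk$, and $\bk'$ is admissible by Theorem \ref{thm:density}(a) with $K_i=2^i$. Suppose now that \eqref{eq:sum} fails. Then $b_i:=2^{-in}N_\bk([2^i,2^{i+1}))$ has $\sum_ib_i=\infty$. Choose positive integers $Y_i\to\infty$ so slowly that $\sum_ib_i/Y_i=\infty$. Divide $[2^i,2^{i+1})$ into $Y_i$ equal half-open intervals, and compress $\bk$ in one that contains the most terms. Doing this for every $i$ gives a sequence $\bk'\sim\bk$, and intervals $E_i\subset[0,2^{i+1}]$ of length at most $1$, with $2^{-in}N_{\bk'}(E_i)\ge b_i/Y_i$. By Proposition \ref{prop:nec}(ii), $\bk'$ is not admissible.
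\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Choose $j_1$ such that $k_{j_1}\ge2$ and $k_{j+1}^n-k_j^n$ is non-decreasing for $j\ge j_1$. For such $j$ put $g(k):=k_{j+1}^n-k_j^n$ when $k_j\le k<k_{j+1}$. The function $g$ is non-decreasing, and therefore
\begin{equation}\label{eq:count}
\frac{b^n-a^n}{g(b)}-1\le N_\bk([a,b))\le\frac{b^n-a^n}{g(a)}+1,\qquad k_{j_1}\le a<b .
\end{equation}

(a) Necessity again follows from Proposition \ref{prop:nec}(i). If $jk_j^{-n}\to0$, then $g(k)\to\infty$. By \eqref{eq:count}, Lemma \ref{lem:move} applies with $t_1:=k_{j_1}$ and $t_{q+1}:=t_q+t_q^\theta$. It gives an admissible $\theta$-perturbation.

(b) For $j\ge j_1$ we have $\int_{k_j}^{k_{j+1}}nk^{n-1}g(k)^{-1}\,\rd k=1$, and so
\[
\frac1{k_{j+1}^n\log k_{j+1}}\le n\int_{k_j}^{k_{j+1}}\frac{\rd k}{g(k)\,k\log k}\le\frac1{k_j^n\log k_j}.
\]
Fix $\beta>1$, and let $K_{i+1}:=K_i^\beta$, with $K_1\ge k_{j_1}$ so large that this is a scale. Since $\int_{K_i}^{K_{i+1}}(k\log k)^{-1}\,\rd k=\log\beta$ and $g$ is monotone,
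\begin{equation}\label{eq:equiv}
\text{\eqref{eq:logsum} holds}\quad\Longleftrightarrow\quad\sum_i\frac1{g(K_i)}<\infty .
\end{equation}

Suppose that \eqref{eq:logsum} holds, and let $\bk'$ be a $\theta$-perturbation. Take $\beta=2-\theta$, so that $L_i=K_i^{1-\theta}$ and $k^\theta\le k/L_i$ for $k\ge K_i$. In this paragraph constants may depend on $\bk$ and $\bk'$. Let $i$ be large and $K_i\le k<K_{i+1}$. If $k_j'\in[k,k+k/L_i)$, then $|k_j-k|<Ck/L_i$. Also $k-Ck/L_i\ge K_{i-1}$, because $L_i\to\infty$. By \eqref{eq:count} there are at most $1+Ck^n/(L_i\,g(K_{i-1}))$ such $j$. Hence
\[
D_i(\bk')\le K_i^{1-n}+C/g(K_{i-1})
\]
for all large $i$. This is summable by \eqref{eq:equiv}, so $\bk'$ is admissible by Theorem \ref{thm:density}(a).

Finally, suppose that \eqref{eq:logsum} fails. Take $\beta=1/\theta$. Divide $[K_{i+1}/2,K_{i+1})$ into $\lceil L_i\rceil$ equal half-open intervals, and compress $\bk$ in each of them, for every $i$. These intervals have length at most $K_i=K_{i+1}^\theta$, so the result is a $\theta$-perturbation $\bk'$. Let $E_i$ be the union of the $\lceil L_i\rceil\le2L_i$ short subintervals used. By \eqref{eq:count},
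\[
K_{i+1}^{-n}N_{\bk'}(E_i)\ge\frac1{2g(K_{i+1})}-K_{i+1}^{-n},
\]
and the right-hand side has infinite sum by \eqref{eq:equiv}. By Proposition \ref{prop:nec}(ii), $\bk'$ is not admissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFJM}
{\sc D.~N. Arnold, G.~David, M.~Filoche, D.~Jerison, and S.~Mayboroda}, {\em Localization of eigenfunctions via an effective potential}, Comm. Partial Differential Equations, 44 (2019), pp.~1186--1216.

\bibitem{Bet}
{\sc T.~Betcke, S.~N. Chandler-Wilde, I.~G. Graham, S.~Langdon, and M.~Lindner}, {\em Condition number estimates for combined potential boundary integral operators in acoustics and their boundary element discretisation}, Numer. Methods Partial Differential Eq., 27 (2011), pp.~31--69.

\bibitem{Burq}
{\sc N.~Burq}, {\em D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math., 180 (1998), pp.~1--29.

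\bibitem{CWM}
{\sc S.~N. Chandler-Wilde and P.~Monk}, {\em Wave-number-explicit bounds in time-harmonic scattering}, SIAM J. Math. Anal., 39 (2008), pp.~1428--1455.

\bibitem{CWS}
{\sc S.~N. Chandler-Wilde and S.~Sadeghi}, {\em The cut-off resolvent can grow arbitrarily fast in obstacle scattering}, Preprint arXiv:2508.16958 (revised version).

\bibitem{CWS2}
{\sc S.~N. Chandler-Wilde and S.~Sadeghi}, {\em Integral equation methods for scattering by general compact obstacles: wavenumber-explicit estimates}, Preprint arXiv:2601.19456, (2026).

\bibitem{CF}
{\sc T.~Chaumont-Frelet}, {\em A ill-posed scattering problem saturating Weyl's law}, Preprint arXiv:2505.10346, (2025).

\bibitem{CLZ}
{\sc Z.~Chen, C.-G. Long, and S.~Zhang}, {\em Arbitrary Dirichlet eigenvalue multiplicities on smooth star-shaped Euclidean domains}, Preprint arXiv:2610.39794, (2026).

\bibitem{CM}
{\sc D.~Cioranescu and F.~Murat}, {\em A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, pp.~45--93.

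\bibitem{CdV}
{\sc Y.~Colin de Verdi\`ere}, {\em Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup., 20 (1987), pp.~599--615.

\bibitem{DMM}
{\sc G.~Dal Maso and A.~Malusa}, {\em Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains}, Proc. Roy. Soc. Edinburgh Sect. A, 125 (1995), pp.~99--114; arXiv:funct-an/9303004.

\bibitem{DFM}
{\sc G.~David, M.~Filoche, and S.~Mayboroda}, {\em The landscape law for the integrated density of states}, Adv. Math., 390 (2021), 107946.

\bibitem{Davies}
{\sc E.~B. Davies}, {\em Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{LSW}
{\sc D.~Lafontaine, E.~A. Spence, and J.~Wunsch}, {\em For most frequencies, strong trapping has a weak effect in frequency-domain scattering}, Comm. Pure Appl. Math., 74 (2021), pp.~2025--2063.

\bibitem{LY}
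{\sc P.~Li and S.-T. Yau}, {\em On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys., 88 (1983), pp.~309--318.

\bibitem{McL}
{\sc W.~McLean}, {\em Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{MM}
{\sc A.~Meir and L.~Moser}, {\em On packing of squares and cubes}, J. Comb. Theory, 5 (1968), pp.~126--134.

\bibitem{PS}
{\sc Y.~Privat and M.~Sigalotti}, {\em The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent}, ESAIM Control Optim. Calc. Var., 16 (2010), pp.~794--805.

\bibitem{Stef}
{\sc P.~Stefanov}, {\em Resonances near the real axis imply existence of quasimodes}, C. R. Acad. Sci. Paris S\'er. I Math., 330 (2000), pp.~105--108.

\end{thebibliography}

\end{document}
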